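# Exact $D$-optimal designs for polynomial regression: the sharp threshold in Hoel's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoel's conjecture states that an exact $D$-optimal design for polynomial regression of degree $k$ divides the $n$ observations as evenly as possible among the $k+1$ support points of the approximate optimal design. It is known to hold for large $n$ and to fail for some small $n$.

We determine the number of replications from which on it holds. For every even $k$, it is true for all $n\ge p(k+1)$ if and only if $3(p+1)\binom{k}{k/2}^2\ge 4^k$. For odd $k$ we find the smallest such $p$ exactly outside a set of degrees of density zero, and up to one unit in all cases. The largest counterexample has $n=\frac{\pi}{6}k^2+O(k)$, and almost all smaller sample sizes are counterexamples as well. The method also yields exact optimal designs for Emax curves with a common placebo effect.

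## 1 Introduction

Optimal designs are usually computed as probability measures and then rounded, and it is rarely known whether the rounded design is still optimal. The classical test case is polynomial regression of degree $k$ on $[-1,1]$. Here the approximate $D$-optimal design has equal masses at the zeros of $(1-t^2)P_k'(t)$, where $P_k$ is the Legendre polynomial [see Guest (1958) and Hoel (1958)]. Hoel's conjecture, also named after Salaevskii, asserts that it is optimal to divide $n$ observations among these points as evenly as possible.

Salaevskii (1966) proved the conjecture for fixed $k$ and sufficiently large $n$ [see also Constantine, Lim and Studden (1987)]. Gaffke and Krafft (1982) proved it for $k=2$ and all $n$. Gaffke (1987) and Huang (1987) found sufficient conditions, which were evaluated numerically for low degrees, and Chen and Huang (2000) treated weighted models. It is also known that the conjecture can fail for small samples [see Pukelsheim (2006), Chapter 12].

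Let $p^*(k)$ be the smallest integer $p\ge1$ such that the conjecture holds for all $n\ge p(k+1)$. As far as we know, neither its value for general $k$ nor its asymptotic behaviour has been determined. We prove that
$$p^*(k)=\Big\lceil \tfrac13\,4^k\tbinom{k}{k/2}^{-2}\Big\rceil-1\qquad\text{for every even }k .$$
An analogous formula holds for all odd degrees outside a set of density zero. For the exceptional odd degrees, the first of which are $5,7,9,11$, two consecutive values remain possible.

Our setup resembles the way in which Feller, Schorning, Dette, Bermann and Bornkamp (2016) verify minimally supported approximate designs. They factor the information matrix through a square matrix $X$ and read the equivalence theorem in the coordinates $X^{-1}h$, where $h$ is the regression vector. A different precision at one support point then changes the variance function by a single squared coordinate. An additional observation is such a change of precision, and we use these coordinates to compare the loss due to rounding with the slack in the equivalence theorem.

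Bounding the determinant by diagonal entries in Lagrange coordinates is familiar from the work on exact designs cited above. Our rounding inequality is a subadditivity argument in the spirit of Gomory and Johnson (1972). To reach the sharp threshold we add an estimate of the off-diagonal entries and a comparison of the Lagrange polynomials with the functions $\sin\varphi/(\varphi-j\pi)$.

Section 2 introduces the notation, and Section 3 gives a criterion for general regression models. Section 4 contains the results for polynomials, and Section 5 an application to dose finding. All proofs are deferred to Section 6.

## 2 Exact designs with minimal support

Consider a regression model with uncorrelated homoscedastic errors and regression vector $h:\mathcal X\to\mathbb R^m$, where $m=k+1\ge2$. An exact design $(t_1,\dots,t_n)\in\mathcal X^n$ is *$D$-optimal* if it maximizes $\det\sum_i h(t_i)h^T(t_i)$. Throughout we write
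$$n=pm+r,\qquad p\ge1,\quad 0\le r\le k,\qquad q=p+1 .$$

Fix points $x_0,\dots,x_k\in\mathcal X$, called *nodes*, such that $X=(h(x_0),\dots,h(x_k))$ is nonsingular. Put
$$L(t)=(L_0(t),\dots,L_k(t))^T=X^{-1}h(t),\qquad u_j=L_j^2,\qquad \delta=1-\sum_{j=0}^k u_j .$$
A design is $D$-optimal if and only if it maximizes the determinant of
$$M=\sum_{i=1}^nL(t_i)L^T(t_i).$$
By the theorem of Kiefer and Wolfowitz (1960), the uniform distribution on the nodes is an optimal approximate design if and only if $\delta\ge0$.

A design is *balanced* if it takes $q$ observations at $r$ of the nodes and $p$ observations at the others. In this case $\det M=p^{m-r}q^r$. Every other design supported on the nodes has a smaller determinant.

**Example 2.1.** For polynomial regression let $\nu=k(k+1)$ and $\omega(t)=(1-t^2)P_k'(t)$. The nodes $-1=x_0<\dots<x_k=1$ are the zeros of $\omega$, and the $L_j$ are the Lagrange polynomials. Legendre's equation and an identity of Fejér (1932) give
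$$\omega'=-\nu P_k,\qquad \omega''+\frac{\nu\,\omega}{1-t^2}=0,\qquad u_j=\frac{\omega^2}{\omega'(x_j)^2(t-x_j)^2},\qquad \delta=\frac{\omega^2}{\nu(1-t^2)} .\tag{2.1}$$

## 3 Comparing a design with a balanced design

Define
$$\Delta_p(t)=\sum_{j=0}^k\log\Big(1+\frac{u_j(t)}p\Big)-\log\frac qp .$$
For a design with nonsingular $M$ let
$$S_j=\sum_{i=1}^n\log\Big(1+\frac{u_j(t_i)}p\Big)-p\log\frac qp-\log\frac{M_{jj}}p,\qquad H=\log\frac{\prod_jM_{jj}}{\det M}.$$
Adding these expressions gives the identity
$$\log\frac{\det M}{p^{m-r}q^r}=\sum_{i=1}^n\Delta_p(t_i)-\sum_{j=0}^kS_j-H .\tag{3.1}$$
The next lemma bounds the last two terms.

**Lemma 3.1.** *Assume that $\delta\ge0$ and that $M$ is nonsingular.*

*(1) $H\ge\sum_{j=1}^k\rho_{j-1,j}^2$, where $\rho_{jl}=M_{jl}/\sqrt{M_{jj}M_{ll}}$.*

*(2) Fix $j$ and write the numbers $u_j(t_i)$ in decreasing order as $1-\alpha_1,\dots,1-\alpha_p,\ z,\ \beta_1,\dots,\beta_{n-q}$. Then*
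$$q^2S_j\ \ge\ \sum_l\alpha_l\Big(1-z-\frac{\alpha_l}2\Big)+\sum_l\beta_l\Big(z-\frac{\beta_l}2\Big)\ \ge\ 0 .$$

*(3) If $M_{jj}\ge q$, then $2q^2S_j\ge\sum_iu_j(t_i)(1-u_j(t_i))$.*

This yields a condition which involves only one design point at a time.

**Theorem 3.2.** *Let $p_0\ge1$ be an integer such that*
$$\prod_{j=0}^k\Big(1+\frac{u_j(t)}{p_0}\Big)\le1+\frac1{p_0}\qquad\text{for all }t\in\mathcal X .\tag{3.2}$$
*Then the balanced designs are $D$-optimal for every $n\ge p_0m$. If (3.2) is strict outside the nodes, there are no other $D$-optimal designs.*

## 4 $D$-optimal designs for polynomial regression

Consider Example 2.1 with $k\ge2$. Let $c$ be the smallest nonnegative node and define
$$\tau_k=\frac1{3P_k(c)^2},\qquad \gamma_k=\begin{cases}0&\text{if $k$ is even or $k=3$,}\\ 10/k^2&\text{otherwise.}\end{cases}$$
For even $k$ we have $c=0$ and $\tau_k=\frac13 4^k\binom k{k/2}^{-2}$.

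### 4.1 Optimality and non-optimality of balanced designs

The following theorem is our main result.

**Theorem 4.1.** *If $p+1\ge\tau_k+\gamma_k$, then the exact $D$-optimal designs are precisely the balanced designs.*

Its converse follows from an elementary perturbation, in which two observations at $c$ are moved apart.

**Theorem 4.2.** *No balanced design is $D$-optimal in either of the following cases:*

*(1) $r=1$ and $p+1<\tau_k$;*

*(2) $1\le r\le k$ and $p+1<\tau_k\big(1-\frac{12}{\pi^2(k+1-r)}\big)$.*

### 4.2 The threshold

**Corollary 4.3.**

*(1) If $k$ is even or $k=3$, then $p^*(k)=\lceil\tau_k\rceil-1$.*

*(2) If $k\ge5$ is odd, then*
$$\lceil\tau_k\rceil-1\le p^*(k)\le\lceil\tau_k+10/k^2\rceil-1 .$$
*The two bounds differ by at most one, and they coincide outside a set of degrees of density zero.*

*(3) As $k\to\infty$, the largest $n$ for which Hoel's conjecture fails is $\frac\pi6k^2+O(k)$. The number of sample sizes for which it fails is $\frac\pi6k^2+O(k\log k)$.*

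Table 1 lists the first values. For low degrees these results overlap with the work cited in Section 1.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\tau_k$ | 1.333 | 1.667 | 2.370 | 2.774 | 3.413 | 3.850 | 4.458 | 4.913 | 5.504 | 5.971 | 6.550 | 7.026 |
| $p^*(k)$ | 1 | 1 | 2 | 2 or 3 | 3 | 3 or 4 | 4 | 4 or 5 | 5 | 5 or 6 | 6 | 7 |

*Table 1: The threshold in Hoel's conjecture.*

## 5 Application to dose response curves

Consider $G$ treatment groups with Emax curves
$$\vartheta_0+\vartheta_1^{(g)}\frac{d}{\vartheta_2^{(g)}+d},\qquad 0\le d\le d_{\max}^{(g)},\qquad g=1,\dots,G,$$
where $\vartheta_1^{(g)}\ne0$ and $\vartheta_2^{(g)}>0$. The errors are independent and normal with variances $\sigma_1^2\le\dots\le\sigma_G^2$.

Feller et al. (2016) showed that a locally $D$-optimal approximate design is uniform on $2G+1$ conditions. These are placebo in the first group and, in each group, the doses
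$$\frac{\vartheta_2^{(g)}d^{(g)}_{\max}}{d^{(g)}_{\max}+2\vartheta_2^{(g)}}\qquad\text{and}\qquad d^{(g)}_{\max}.$$
In this model rounding is always optimal.

**Corollary 5.1.** *For every $n\ge2G+1$, dividing the patients as evenly as possible among these conditions gives a locally $D$-optimal exact design.*

## 6 Appendix: technical details

### 6.1 Proofs for Section 3

**Proof of Lemma 3.1.** (1) The matrix $M$ is the Gram matrix of the vectors $(L_j(t_i))_{i\le n}$. The distance of each vector from the span of its predecessors is at most its distance from the span of its immediate predecessor. Hence $\det M\le\prod_jM_{jj}\prod_{j\ge1}(1-\rho_{j-1,j}^2)$.

(2) We have $M_{jj}=p+z+\sum\beta_l-\sum\alpha_l$ and
$$S_j=\sum_l\log\Big(1-\frac{\alpha_l}q\Big)+\sum_l\log\Big(1+\frac{\beta_l}p\Big)-\log\frac{M_{jj}}{p+z}.$$
Applying $\log x\le x-1$ to the last term gives
$$S_j\ge\sum_l\int_0^{\alpha_l}\frac{1-z-x}{(p+z)(q-x)}\,dx+\sum_l\int_0^{\beta_l}\frac{z-x}{(p+z)(p+x)}\,dx .$$
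Since $\alpha_l\le1-z$ and $\beta_l\le z$, the numerators are nonnegative. The denominators are at most $q^2$.

(3) Let $g(x)=\log(1+x/p)-x\log(q/p)$, so that $S_j=\sum_ig(u_j(t_i))-g(M_{jj}-p)$. The function $g$ is concave, vanishes at $0$ and $1$, and satisfies $g''\le-q^{-2}$ on $[0,1]$. Thus $g\le0$ on $[1,\infty)$ and $g(x)\ge x(1-x)/(2q^2)$ on $[0,1]$. ∎

**Proof of Theorem 3.2.** The expression $p\big(\prod_j(1+u_j/p)-1\big)$ is at least $\sum_ju_j$ and is nonincreasing in $p$. So (3.2) implies $\delta\ge0$ and $\Delta_p\le0$ for all $p\ge p_0$, and strictness is preserved. Now apply (3.1) and Lemma 3.1. ∎

### 6.2 Estimates for the Lagrange polynomials

Write $t=-\cos\theta$ and $x_j=-\cos\theta_j$. We regard functions of $\theta$ also as functions of $t$. Put
$$a=\nu-\tfrac12,\qquad T=\frac{\nu^2}{3\big(\nu^2P_k(0)^2+aP_k'(0)^2\big)} .$$
For even $k$ we have $T=\tau_k$. The next lemma uses the Liouville transformation and Sonin's monotonicity argument [see Szegő (1975)].

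**Lemma 6.1.** *There is a continuous increasing function $\varphi$ on $[0,\pi]$, smooth in the interior, with $\varphi(\theta_j)=j\pi$ and $\varphi(\pi-\theta)=k\pi-\varphi(\theta)$, for which the following holds. Let*
$$s=\sin^2\varphi,\qquad v_j=\frac{s}{(\varphi-j\pi)^2}\quad(j\in\mathbb Z),\qquad \kappa=\frac{\nu}{\varphi'^2}-1,$$
*where $\varphi'=d\varphi/d\theta$. Then:*

*(1) $\sqrt a\,\big(1-\frac{3\cot^2\theta}{4a}\big)\le\varphi'(\theta)\le\sqrt a$.*

*(2) $\frac{\nu s}{3a}\le T\delta\sin\theta$, and $\frac1{3P_k(x_j)^2}=\frac{T\sqrt a\,\sin\theta_j}{\varphi'(\theta_j)}$ for $0<j<k$.*

*(3) $u_j\le v_j$ for $0\le j\le k$. For $0<j<k$ we have $v_j-u_j\le\frac s3\max\kappa$, with the maximum taken between $\theta$ and $\theta_j$.*

**Proof.** By (2.1), $f=\omega/\sqrt{\sin\theta}$ solves $f''+Vf=0$ with $V=a-\frac34\cot^2\theta$. Let $Z$ be the complex solution with $Z(\pi/2)=a^{-1/4}$ and $Z'(\pi/2)=\mathrm i\,a^{1/4}$. Let $\varphi$ be its argument plus a constant. The Wronskian shows that $\varphi'=|Z|^{-2}$, and this function is symmetric about $\pi/2$.

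For fixed $\theta^*$ consider the real solution $y=|Z|\sin(\varphi-\varphi(\theta^*))$ and put $E=y'^2+Vy^2$. Then $E(\pi/2)=\sqrt a$ and $E(\theta^*)=\varphi'(\theta^*)$. Moreover,
$$E'=V'y^2,\qquad (E/V)'=-V'y'^2/V^2 .$$
So $E$ decreases with the distance from $\pi/2$, and $E/V$ increases as long as $V>0$. This proves (1), whose lower bound is trivial where $V\le0$.

Choose the constant in $\varphi$ such that $f=C|Z|\sin\varphi$. Evaluating $f'^2+af^2$ at $\pi/2$ gives $C^2=\nu^2/(3T\sqrt a)$. Now (2) follows from (1) and the identities
$$C^2s=f^2\varphi'=\nu\delta\varphi'\sin\theta,\qquad C^2\varphi'(\theta_j)=f'(\theta_j)^2=\nu^2P_k(x_j)^2\sin\theta_j .$$

Put $R=|Z|\sqrt{\sin\theta}$, so that $\omega=CR\sin\varphi$ and $d\varphi/dt=R^{-2}$. We have $\frac d{dt}\cot\varphi=-C^2/\omega^2$, and the zeros of $\omega$ are simple. Hence $CR\cos\varphi=\omega\cot\varphi$ has finite nonzero limits at $t=\pm1$. Therefore $R$ and $\varphi$ extend continuously to $[-1,1]$, with $R>0$, and we may normalize $\varphi(\theta_j)=j\pi$. It follows that $\omega'(x_j)^2=C^2/R(x_j)^2$ for all $j$.

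For a fixed $t$ which is not a node, (2.1) now reads
$$u_j(t)=\frac{s(t)}{U(x_j)^2},\qquad U(x)=\frac{x-t}{R(x)R(t)} .$$
The function $Re^{\mathrm i\varphi}$ solves the differential equation in (2.1), so that
$$\frac{d^2R}{dx^2}+\frac{\nu R}{1-x^2}=R^{-3}.$$
In the variable $\varphi$ this gives $d^2U/d\varphi^2=\kappa U$, with $U=0$ and $dU/d\varphi=1$ at $x=t$. By (1), $\kappa>0$. With $D=|\varphi(\theta)-j\pi|$ we obtain $|U(x_j)|\ge D$, and for $0<j<k$ also
$$|U(x_j)|\le\frac{\sinh\big(D\sqrt{\max\kappa}\big)}{\sqrt{\max\kappa}}.$$
Assertion (3) follows from $\sinh^{-2}x\ge x^{-2}-\frac13$. ∎

The classical expansions of the sine function give
$$\sum_{j\in\mathbb Z}v_j=1,\quad \sum_{j\in\mathbb Z}v_j^2=1-\frac{2s}3,\quad 1-v_j\ge\frac s3,\quad \prod_{j\in\mathbb Z}\Big(1+\frac{v_j}p\Big)=1+\frac{\sinh^2\sqrt{s/p}}s .\tag{6.1}$$

Let $I=[\theta_1,\theta_{k-1}]$. Lemma 6.1(1) implies $\theta_1\ge\pi/\sqrt a$, so that $3\cot^2\theta/(4a)<0.076$ on $I$. Consequently,
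$$\frac a{\varphi'^2}\le1+\frac{1.7\cot^2\theta}a\le1.18\qquad\text{on }I .\tag{6.2}$$
Integrating $\varphi'\ge\sqrt a-3/(4\sqrt a\,\theta^2)$ from $\sqrt{3/(4a)}$ to $\theta_1$ shows that $\sqrt a\,\theta_1\le\pi+\sqrt3$. Together with (6.2) and symmetry this yields
$$\varphi\ge0.644\sqrt a\,\theta,\qquad k\pi-\varphi\ge0.644\sqrt a\,(\pi-\theta)\qquad\text{on }I .\tag{6.3}$$

**Lemma 6.2.** *Let $k\ge4$, $p\ge2$ and $T\le1.19p$, and assume that $t$ is not a node. If $\theta\notin I$, then $\Delta_p(t)<0$. If $\theta\in I$, then*
$$pq\,\Delta_p(t)\le\frac{\nu s}{3a}\,\Psi,\qquad \Psi=\Psi_0+\frac{bs}p,$$
*where*
$$\Psi_0=1-\frac q{T\sin\theta}+\frac{5.4\,q\cot^2\theta}{pa},\qquad b=0.139+\frac{2q+1/3}a .$$
*Moreover, $\Psi_0\le1-q/T$ on $I$.*

**Proof.** Put $u_j=0$ for $j\notin\{0,\dots,k\}$ and $\varepsilon_j=v_j-u_j\ge0$. Then $\sum_{j\in\mathbb Z}\varepsilon_j=\delta$. We combine the product in (6.1) with the inequalities
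$$\log\Big(1+\frac{u_j}p\Big)\le\log\Big(1+\frac{v_j}p\Big)-\frac{\varepsilon_j}{p+v_j},\qquad \frac{\sinh^2x}{x^2}\le1+\frac{x^2}3+0.0461x^4\quad(x^2\le\tfrac12).$$
This gives
$$pq\,\Delta_p\le\frac s3\Big(1+\frac{0.139s}p\Big)-q\delta+\sum_{j\in\mathbb Z}w_j\varepsilon_j,\qquad w_j=\frac{qv_j}{p+v_j}.\tag{6.4}$$
The weights satisfy $w_j\le1$ and $w_j\le qv_j/p$. Since $w_j\le v_j+v_j(1-v_j)/p$, we also have $\sum w_j\le1+2s/(3p)$.

Let $\theta\notin I$. The largest zero of $P_k'$ increases with $k$, so $\sin\theta\le\sqrt{4/7}$. By Lemma 6.1(2) and $w_j\le1$, the right side of (6.4) is at most $\delta(1.07\,T\sin\theta-p)<0$.

Now let $\theta\in I$. For $0<j<k$ put $c_j^2=\max(\cot^2\theta,\cot^2\theta_j)$. Lemma 6.1(3) and (6.2) give
$$\varepsilon_j\le\frac s3\Big(\frac1{2a}+\frac{1.7\,\nu c_j^2}{a^2}\Big),\qquad v_j(\theta-\theta_j)^2\le\frac{1.18s}a .$$
We also have
$$c_j^2\le2\cot^2\theta+\frac{2(\theta-\theta_j)^2}{\sin^2\theta\,\sin^2\theta_j},\qquad \sum_{j=1}^{k-1}\frac1{\sin^2\theta_j}=\frac{P_k''(1)}{P_k'(1)}=\frac{\nu-2}4 .$$
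Hence $\sum v_jc_j^2\le2\cot^2\theta+0.59s/\sin^2\theta$, and
$$\sum_{0<j<k}w_j\varepsilon_j\le\frac s{6a}+\frac{s^2}{9pa}+\frac{\nu s}{3a}\cdot\frac q{pa}\Big(3.4\cot^2\theta+\frac{1.01s}{\sin^2\theta}\Big).$$

For the remaining indices we use $w_j\varepsilon_j\le qv_j^2/p$. If $x\ge\pi$, then $\sum_{l\ge0}(x+l\pi)^{-4}\le4/(3\pi^2x^2)$. By (6.3), these indices contribute at most
$$\frac{0.326\,qs^2}{pa}\Big(\frac1{\theta^2}+\frac1{(\pi-\theta)^2}\Big)\le\frac{\nu s}{3a}\cdot\frac q{pa}\cdot\frac{0.98s}{\sin^2\theta}.$$
Insert both estimates in (6.4). The asserted bound follows from $\frac s3+\frac s{6a}=\frac{\nu s}{3a}$, from $s/\sin^2\theta\le s+\cot^2\theta$, and from Lemma 6.1(2).

For the last claim note that
$$\frac1{\sin\theta}-1=\cot^2\theta\,\frac{\sin\theta}{1+\sin\theta}.$$
Since $\sin\theta\ge\sin(\pi/\sqrt a)$ and $a\ge19.5$, we have $a\sin\theta/(1+\sin\theta)>7>5.4\,T/p$. ∎

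### 6.3 A lower bound for the correction terms

Close to the threshold, Lemma 6.2 allows positive values of $\Delta_p$ of order $s^2/q^3$. The next lemma shows that the other terms in (3.1) outweigh them.

**Lemma 6.3.** *If $k\ge24$, $p\ge12$ and $M$ is nonsingular, then*
$$H+\sum_{j=0}^kS_j\ \ge\ \frac1{12q^3}\sum_{i:\,|t_i|\le1/4}s(t_i)^2 .$$

**Proof.** We distribute the right side among the nodes and show that each node can pay its share.

**(1) The charges.** Let $t$ be a design point with $|t|\le1/4$ which lies strictly between the adjacent nodes $x_j$ and $x_{j'}$. By (6.2), this gap has length at most $0.14$ in the variable $\theta$. On it we therefore have $\cot^2\theta\le0.172$ and $\kappa\le0.0014$. Write $|\varphi-j\pi|=\pi y$ with $0<y<1$. Lemma 6.1(3) and (6.1) give
$$u_j\ge0.995\,v_j=\frac{0.995\,s}{\pi^2y^2},\qquad 1-u_j\ge1-v_j\ge\frac s3 .\tag{6.5}$$
The same holds for $j'$, with $1-y$ in place of $y$.

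Call a node $x_l$ *full* if $M_{ll}\ge q$. If an end of the gap is full, we charge the whole amount $s^2/(12q^3)$ to one such end. Otherwise we charge
$$\Gamma=\frac{s^2(1-y)}{12q^3}$$
to $x_j$ and the rest to $x_{j'}$. This rule is symmetric in the two ends. Since $\pi^4y^4(1-y)<8$ and $q\ge13$, (6.5) implies
$$q^2\Gamma\le\frac9{12q}\min(u_j,1-u_j)^2\le\frac1{16}\min(u_j,1-u_j)^2 .\tag{6.6}$$

We claim that the total charge of $x_j$ is at most
$$S_j+\tfrac12\big(\rho_{j-1,j}^2+\rho_{j,j+1}^2\big).$$
Only interior nodes are charged, so the lemma then follows from Lemma 3.1(1).

**(2) Full nodes.** By (6.5), each point charged to $x_j$ satisfies $u_j(1-u_j)\ge s/20$. Its contribution to the bound for $S_j$ in Lemma 3.1(3) is at least $s/(40q^2)\ge s^2/(12q^3)$.

**(3) The other nodes.** Use the notation of Lemma 3.1(2), and let $t^*$ be the design point corresponding to $z$. Let $S'$ be what remains of $S_j$ after subtracting the charges of all other points. By (6.6),
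$$q^2S'\ge\sum_l\alpha_l\big(1-z-\tfrac9{16}\alpha_l\big)+\sum_l\beta_l\big(z-\tfrac9{16}\beta_l\big),\tag{6.7}$$
and every term is nonnegative.

It remains to cover the charge $\Gamma$ of $t^*$, if there is one. From now on $j'$, $y$ and $s$ refer to $t^*$. In particular, $x_{j'}$ is not full.

If some $\alpha_l\ge(1-z)/15$, then by concavity its term in (6.7) is at least $(1-z)^2/16$. If some $\beta_l\ge z/15$, its term is at least $z^2/16$. In both cases $S'\ge\Gamma$ by (6.6). We may therefore assume that neither case occurs. With $A=\sum\alpha_l$ and $B=\sum\beta_l$ we then have
$$q^2S'\ge\tfrac{77}{80}\big((1-z)A+zB\big).\tag{6.8}$$

Consider the entry $M_{jj'}=\sum_iL_j(t_i)L_{j'}(t_i)$. The product $L_jL_{j'}$ is positive in the gap, and there are three kinds of contributions.

- The point $t^*$ contributes $\sqrt{zz'}$, where $z'=u_{j'}(t^*)$.
- A point $t_i$ corresponding to $\alpha_l$ has $v_j(t_i)>14/15$, so its phase is within $\pi$ of $j\pi$. If it lies outside the gap, its phase is at least $\pi$ away from $j'\pi$, and $u_{j'}(t_i)\le s(t_i)/\pi^2\le3\alpha_l/\pi^2$. These $p$ points together contribute at least $-\sqrt{3pA}/\pi$.
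- The remaining points contribute at least $-\sqrt{BM_{j'j'}}\ge-\sqrt{qB}$.

Since $|M_{jj'}|\le q|\rho_{jj'}|$, it follows that
$$\sqrt{zz'}\le\frac{\sqrt{3pA}}\pi+\sqrt{qB}+q|\rho_{jj'}| .$$
The Cauchy–Schwarz inequality and $q\geq 13$ now give
$$zz'\le q\Big((1-z)A+zB+\frac{q^2\rho_{jj'}^2}2\Big)\Big(\frac3{\pi^2(1-z)}+\frac1z+\frac2{13}\Big).$$
Use (6.5), (6.8) and $\frac{77}{80}\cdot0.995^3>0.948$. With $v=v_j(t^*)$ we obtain
$$S'+\frac{\rho_{jj'}^2}2\ge\frac{0.948\,s^2(1-y)}{q^3\,W},\qquad W=\pi^4y^2(1-y)^3\Big(\frac3{\pi^2(1-v)}+\frac1v+\frac2{13}\Big).$$
The right side is at least $\Gamma$ if $W\le11.35$.

**(4) The bound for $W$.** Put $g=y(1-y)$. By (6.1), $1/(1-v)\le1+3/(\pi y)^2$. Euler's product gives
$$\sin\pi y=\pi g\prod_{l\ge1}\Big(1+\frac g{l(l+1)}\Big)\ge\pi g(1+g).$$
Thus $W\le W_1+W_2$, where
$$W_1=(1-y)^3(9+44.6y^2),\qquad W_2=\frac{\pi^4yg}{(1+g)^2}\le15.6y .$$

- On $[0,\frac12]$, convexity gives $9(1-y)^3+15.6y\le9$. Moreover, $44.6y^2(1-y)^3\le1.55$.
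- On $[\frac12,\frac58]$, $W$ is at most the convex function $9(1-y)^3+2.79(1-y)+15.6y$, which is below $11.28$ at both ends.
- On $[\frac58,1]$, we have $W_1\le W_1(\frac58)<1.40$. The derivative of $W_2$ has the sign of the decreasing function $2-3y+y^2-y^3$, whose zero lies in $(0.71,0.72)$. Hence $W_2\le0.72\,\pi^4\cdot0.2059/1.2059^2<9.94$.

In all cases $W\le11.35$. ∎

### 6.4 Proofs of the main results

**Proof of Theorem 4.1.** We distinguish three ranges of degrees.

**(1) $k=2,3$.** We verify (3.2) with $p_0=1$, strictly outside the nodes. This means
$$F:=\prod_j(1+u_j)-1-\sum_ju_j<\delta .$$
Put $y=t^2$. For $k=2$ we have $\delta=\frac32y(1-y)$ and
$$F=\tfrac12y(1+y)(1-y)^2+\tfrac1{16}y^2(1-y)^2\big(1+(1-y)^2\big)\le\tfrac{17}{32}\,y(1-y).$$

For $k=3$ the Lagrange polynomials are $\frac18(5y-1)(1\pm t)$ and $\frac58(1-y)(1\pm\sqrt5\,t)$, and $\delta=\frac3{16}(1-y)(5y-1)^2$. Expanding the product gives
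$$\frac{768F}\delta=100(1-y^2)(1+5y)+625(1-y)^3+\tfrac{625}{32}(1-y^2)(1-y)^2(5y-1)^2+(1-y)(5y-1)^2(1+u_1)(1+u_2).$$
The first two terms are together at most $100+500y+625(1-y)^3\le725$. The third is at most $625/32$, and the fourth is at most $1.9\cdot\frac94$. The sum is below $750$.

**(2) $4\le k\le23$.** Table 2 shows that $\lceil\tau_k+\gamma_k\rceil=\lceil k/2\rceil+1$. By Theorem 3.2 it suffices to prove $\Delta_p<0$ outside the nodes for $p=\lceil k/2\rceil$. For this value $T\le1.19p$, so by Lemma 6.2 we only need $q-T>bT/p$.

For even $k$ both sides are listed in the table. For odd $k$ we have $q-T>0.69$, $T/p<1.03$ and $b<0.43$.

| even $k$ | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 | 20 | 22 |
|---|---|---|---|---|---|---|---|---|---|---|
| $q-T$ | 0.630 | 0.587 | 0.542 | 0.496 | 0.450 | 0.403 | 0.357 | 0.310 | 0.263 | 0.216 |
| $bT/p$ | 0.550 | 0.387 | 0.316 | 0.277 | 0.252 | 0.235 | 0.223 | 0.214 | 0.206 | 0.200 |

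| odd $k$ | 5 | 7 | 9 | 11 | 13 | 15 | 17 | 19 | 21 | 23 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\tau_k$ | 2.774 | 3.850 | 4.913 | 5.971 | 7.026 | 8.078 | 9.130 | 10.180 | 11.230 | 12.280 |
| $T$ | 2.893 | 3.936 | 4.981 | 6.027 | 7.073 | 8.120 | 9.167 | 10.214 | 11.260 | 12.307 |

*Table 2: The constants for $p=\lceil k/2\rceil$, rounded to three decimals.*

**(3) $k\ge24$.** First let $q=\lceil\tau_k+\gamma_k\rceil$. For even $l\ge2$, Wallis' inequalities state that $\frac2{\pi(l+1)}\le P_l(0)^2\le\frac2{\pi l}$. For odd $k$ we have $|P_k'(0)|=k|P_{k-1}(0)|=(k+1)|P_{k+1}(0)|$. Hence
$$\frac\pi6\,k\le T\le\frac\pi6\,(k+1)\frac\nu a .$$

Put $\eta=|\theta-\pi/2|$ and $\eta_c=\arcsin c$. By (6.2), $\eta_c<0.07$. Lemma 6.1(1) then gives $\varphi'\ge0.9999\sqrt a$ for $\eta\le\eta_c$, and so $\eta_c\le1.571/\sqrt a$. Since $\cos\eta_c\le1-3\tan^2\eta_c/(4a)$, Lemma 6.1(1) and (2) yield
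$$0.997\,T\le T\cos\eta_c\le\tau_k\le T .\tag{6.9}$$
These bounds imply
$$p\ge12,\qquad 0.92\,T\le p\le T+0.02,\qquad \frac pa\le\frac{0.526}k,\qquad \frac qa\le0.0236,\qquad b\le0.187 .$$
In particular, Lemma 6.2 applies.

On $I$ we have $1/\sin\theta\le\sqrt a/2$. Differentiation with respect to $1/\sin\theta$ therefore shows that $\Psi_0$ is a decreasing function of $|t|$ there. For $\theta\in I$ and $|t|\ge1/4$ it follows that
$$\Psi\le1-0.997\cdot1.032+0.001+0.016<0 .$$
Thus $\Delta_p(t)<0$ whenever $|t|\ge1/4$ and $t$ is not a node.

Next we show that
$$p\Psi\le0.21\,s\qquad\text{on }I .\tag{6.10}$$
For even $k$ this follows from $\Psi_0\le1-q/T\le0$.

Let $k$ be odd and $\eta\le\eta_c$. Put $\psi=|\varphi-k\pi/2|\le\pi/2$, so that $\sqrt s=\cos\psi$. We have $\tan x\le1.002x$ on $[0,0.07]$ and $\pi^2/4-\psi^2\le\pi\cos\psi$. Therefore
$$1-\frac{\cos\eta_c}{\cos\eta}\le\int_\eta^{\eta_c}\tan x\,dx\le\frac{1.003}{2a}\Big(\frac{\pi^2}4-\psi^2\Big)\le\frac{1.58\sqrt s}a .$$
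Since $q\ge T\cos\eta_c+10/k^2$ and $\tan^2\eta_c\le2.48/k^2$, we obtain
$$p\Psi_0\le\frac{0.832\sqrt s}k-\frac{9.2}{k^2}+\frac{0.32}{k^2}\le0.023\,s-\frac1{k^2}.$$
The last step uses $0.832\sqrt s/k\le0.023s+7.53/k^2$. In particular, $\Psi_0$ is negative at $\eta=\eta_c$, and by monotonicity also beyond it. As $b\le0.187$, this proves (6.10).

If $|t|\le1/4$ and $t$ is not a node, Lemma 6.2 and (6.10) give
$$\Delta_p(t)\le\frac{0.07\,\nu s^2}{a\,p^2q}\le0.0701\Big(\frac{13}{12}\Big)^2\frac{s^2}{q^3}<\frac{s^2}{12q^3}.$$
By (3.1) and Lemma 6.3, every design with a point outside the nodes has $\det M<p^{m-r}q^r$. This proves the theorem for the smallest admissible $p$.

If $p$ is replaced by $p+1$, then $\Psi$ decreases by at least $1/T>0.21/p$. By (6.10) and Lemma 6.2, $\Delta_{p+1}<0$ outside the nodes. Theorem 3.2 therefore covers all larger sample sizes. ∎

**Proof of Theorem 4.2.** Let $c=x_l$ and $Q=\nu/(1-c^2)$. Let $J$ consist of $l$ and $r-1$ indices farthest from $l$. Take the balanced design with $q$ observations at the nodes indexed by $J$. Its variance function is
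$$K=L^TM^{-1}L=\frac1p\Big(1-\delta-\frac1q\sum_{j\in J}u_j\Big).$$
Moving two observations from $c$ to $c\pm e$ changes $\log\det M$ by $K''(c)e^2+O(e^4)$. All balanced designs have the same determinant, so it suffices to show that $K''(c)>0$.

From (2.1) we get $\delta''(c)=2Q/(3\tau_k)$ and $u_l''(c)=-2Q/3$. Hence
$$pq\,K''(c)=\frac{2Q}3\Big(1-\frac q{\tau_k}\Big)-\sum_{j\in J\setminus\{l\}}u_j''(c),$$
which proves (1).

For $j\ne l$, both $u_j$ and $v_j$ have a double zero at $c$. Lemma 6.1 therefore gives
$$u_j''(c)\le v_j''(c)\le\frac{2Q}{\pi^2(j-l)^2}.$$
Every $j\in J\setminus\{l\}$ satisfies $2|j-l|\ge m-r+1$, so the sum of $(j-l)^{-2}$ over these indices is at most $4/(m-r)$. This proves (2). ∎

**Proof of Corollary 4.3.** The bounds for $p^*(k)$ follow from Theorems 4.1 and 4.2(1). Stirling's formula and (6.9) give
$$\tau_k=\frac\pi6\Big(k+\frac12\Big)+O(1/k).$$
By Weyl's theorem, $\tau_k$ is equidistributed modulo one along the odd integers. So the two bounds in (2) differ only on a set of density zero.

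The largest counterexample lies between $(p^*(k)-1)m$ and $p^*(k)m$. This gives the first assertion of (3) and the upper bound in the second. By Theorem 4.2(2), the number of counterexamples is at least
$$\sum_{r=1}^k\Big(\tau_k-\frac{12\,\tau_k}{\pi^2(m-r)}-2\Big)=\frac\pi6k^2+O(k\log k).\qquad∎$$

**Proof of Corollary 5.1.** The regression vector of an observation in group $g$ is the gradient of its mean, divided by $\sigma_g$. In the variable $z=d/(\vartheta_2^{(g)}+d)$, its components span the quadratic polynomials. Placebo and the two given doses correspond to the ends and the midpoint of the range of $z$.

The regression vector for placebo in group $g$ is $\sigma_1/\sigma_g$ times the one for placebo in the first group. Take the $2G+1$ given conditions as nodes. In group $g$, the only coordinates of $X^{-1}h$ which can be nonzero are then
$$\frac{\sigma_1}{\sigma_g}L_0,\qquad L_1,\qquad L_2,$$
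where $L_0,L_1,L_2$ are the quadratic Lagrange polynomials. Since $\sigma_1\le\sigma_g$, the case $k=2$ in the proof of Theorem 4.1 gives (3.2) with $p_0=1$. The assertion follows from Theorem 3.2. ∎
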